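\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\title{A short proof of the $H^1$ noise limit for invariant determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{{\mathbb C}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Rider and Vir\'ag showed that the invariant determinantal processes on the
plane, sphere and hyperbolic plane converge at high density to $H^1$ noise,
for every test function in $H^1\cap L^1$. We give a short proof. One
differentiation of a Fredholm determinant bounds the distance from the
characteristic function of a linear statistic to a Gaussian one, for any
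determinantal projection process. The bound involves only two explicit double
integrals. In the three models their limits follow from dominated
convergence, directly for $H^1$ functions.
\end{abstract}

\section{Introduction}

The linear statistics of a determinantal process can have bounded variance
even as the density of points grows without bound. The central limit theorems
of Costin--Lebowitz \cite{CL} and Soshnikov \cite{Sos} need a diverging
variance and say nothing in this regime. Nevertheless the limit is often
Gaussian, and the basic two-dimensional examples are those of Rider and
Vir\'ag \cite{RV}.

A simple point process $\cZ$ is {\bf determinantal} with kernel $K$ and
reference measure $\mu$ if, for each $k$, its $k$-point joint intensity with
respect to $\mu$ is $\det(K(z_a,z_b))_{a,b\le k}$. Every locally trace class
orthogonal projection defines such a process; see \cite{HKPV}. The three
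models live on the plane $\CC$, the sphere $\SS=\CC\cup\{\infty\}$ and the
unit disk $\UU$. Below, $dz$ is Lebesgue area measure.

\medskip
\noindent{\bf Planar model.} On $\Lambda=\CC$, for $\rho>0$,
\[
\check K_\rho(z,w)=e^{\rho z\bar w},\qquad
d\mu_\rho=\tfrac{\rho}{\pi}e^{-\rho|z|^2}\,dz .
\]

\noindent{\bf Spherical model.} On $\Lambda=\SS$, for $\rho=1,2,\dots$,
\[
\check K_\rho(z,w)=(1+z\bar w)^{\rho-1},\qquad
d\mu_\rho=\tfrac{\rho}{\pi}(1+|z|^2)^{-\rho-1}\,dz .
\]

\noindent{\bf Hyperbolic model.} On $\Lambda=\UU$, for $\rho>0$,
\[
\check K_\rho(z,w)=(1-z\bar w)^{-\rho-1},\qquad
d\mu_\rho=\tfrac{\rho}{\pi}(1-|z|^2)^{\rho-1}\,dz .
\]

In each case $\check K_\rho$ is the kernel of the projection onto the closed
span of the monomials that lie in $L^2(\mu_\rho)$. Write $\cZ_\rho$ for the
resulting process. Give $\Lambda$ the Riemannian metric with length element
$|dz|/(1+\epsilon|z|^2)$, where $\epsilon=0,1,-1$ respectively. Its area
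measure $d\nu=(1+\epsilon|z|^2)^{-2}dz$ is the {\bf invariant measure}, and
$\cZ_\rho$ has intensity $\frac\rho\pi\,d\nu$. A real, locally integrable $f$
belongs to $H^1(\nu)$ if it has a weak gradient $\nabla f$ in this metric with
\[
\|f\|_{H^1}^2=\int_\Lambda|\nabla f|^2\,d\nu<\infty .
\]

\begin{theorem}[Rider--Vir\'ag \cite{RV}]\label{main}
In each of the three models, and for every $f\in H^1(\nu)\cap L^1(\nu)$,
\[
\sum_{z\in\cZ_\rho}f(z)-\frac\rho\pi\int_\Lambda f\,d\nu
\ \Longrightarrow\
{\mathcal N}\Bigl(0,\frac1{4\pi}\|f\|_{H^1}^2\Bigr)
\qquad\text{as }\rho\to\infty .
\]
\end{theorem}

The proof in \cite{RV} treats smooth, compactly supported $f$ by cumulants,
using Taylor expansion, analyticity of the kernel and a combinatorial
cancellation. A density lemma and a uniform variance bound then give the full
class. Ameur, Hedenmalm and Makarov \cite{AHM} developed the cumulant method
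for random normal matrices. Haimi and Romero \cite{HR} streamlined it, and
showed that in the plane the reproducing property can take the place of
analyticity. See Krishnapur and Yogeshwaran \cite{KY} for a version covering
stationary random measures.

A second line of work studies the Laplace transform. Berman
\cite{Ber12} proved the sharp theorem on compact Riemann surfaces, including
the sphere. In \cite{Ber18} he differentiated the logarithm of the Laplace
transform and estimated the variance of the exponentially tilted process; a
recent operator-theoretic form of this argument is in Kordyukov \cite{Kor}.
The work closest to ours is that of Deleporte and Lambert \cite{DL}. As one
step in a study of Berezin--Toeplitz ensembles, they give an elementary proof,
from the determinantal structure, that the Laplace transform converges in the
planar model for compactly supported $C^1$ functions.

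We also start from the determinant, but take the characteristic function. The
operator involved is then a contraction, so the determinant itself cancels
the norm of the inverse that appears on differentiating. This gives an
inequality, Proposition~\ref{bound}, with no hypothesis of smoothness,
boundedness or compact support on $f$, and none of decay on the kernel. There
is no need for cumulants or for estimates on a tilted kernel, nor to prove
the limit first for a dense class of test functions.

Several ingredients are borrowed. Proving normality from an approximate
differential equation for the characteristic function is Tikhomirov's method
\cite{Tik}. The control of determinantal fluctuations by Hilbert--Schmidt
norms of commutators appears in Breuer and Duits \cite{BD} and in \cite{DL}.
The variance limit is a formula of Bourgain--Brezis--Mironescu type
\cite{BBM}, a connection made by Levi, Marzo and Ortega-Cerd\`a \cite{LMO}.
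Our proof of it refines the integration along geodesics that gives the
variance bound in \cite{RV}.

The argument has three parts. Section~\ref{general} proves the inequality for
an arbitrary projection. Section~\ref{models} writes $|K_\rho|^2$ in polar
coordinates for the three models. Section~\ref{limits} finds the limits of
the two integrals in the inequality and concludes.

\section{A general criterion for asymptotic normality}\label{general}

In this section $\nu$ is any Radon measure on a locally compact Polish space.
The process $\cZ$ is determinantal with respect to $\nu$, with kernel
$K(z,w)=\sum_j e_j(z)\overline{e_j(w)}$ for a finite or infinite orthonormal
family $(e_j)$ in $L^2(\nu)$. Let $f$ be a real function with
$\int|f(z)|K(z,z)\,d\nu<\infty$. Then
\[
S=\sum_{z\in\cZ}f(z)\qquad\text{is integrable, with mean}\qquad
m=\int f(z)K(z,z)\,d\nu .
\]
Put $\delta(z,w)=f(z)-f(w)$, and define $\sigma,\ell\ge0$ by
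\begin{equation}\label{two}
\sigma^2=\frac12\iint\delta^2\,|K|^2\,d\nu\,d\nu,\qquad
\ell^2=\iint\min(\delta^2,\delta^4)\,|K|^2\,d\nu\,d\nu .
\end{equation}
The first is the usual expression for the variance of $S$. The second plays
the role of Lindeberg's condition: it is small when the variance comes from
small increments of $f$.

\begin{proposition}\label{bound}
If $\sigma<\infty$, then
$\ \bigl|\ev\, e^{i(S-m)}-e^{-\sigma^2/2}\bigr|\le\sigma\ell$.
\end{proposition}

\subsection*{Determinants}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator,
Hilbert--Schmidt and trace norms. For operators $T$ with $T-I$ of trace class
we use the following textbook properties of the Fredholm determinant
\cite[Chapter IV]{GK}, \cite[Chapter 3]{Sim}. It is the sum of the principal
minors of $T-I$ in an orthonormal basis, and also the product of the
eigenvalues of $T$. It satisfies $|\det T|^2=\det(T^*T)$, and is nonzero
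exactly when $T$ is invertible. If $T$ is invertible and depends
differentiably on a parameter in trace norm, then
$(\det T)'=\det T\cdot\tr(T'T^{-1})$.

Let $P$ be the projection with kernel $K$ and let $\cH$ be its range.
Functions act on $L^2(\nu)$ by multiplication. For real $t$ set
\[
\varphi(t)=\ev\,e^{itS},\qquad U=e^{itf},\qquad T=PU|_{\cH} .
\]
Traces and determinants are taken on $\cH$.

\begin{lemma}\label{jacobi}
Let $f$ be bounded. If $\varphi(t)\neq0$, then $T$ is invertible and
\[
\varphi'(t)=i\varphi(t)\tr(PfUT^{-1}),\qquad |\varphi(t)|\,\|T^{-1}\|\le1 .
\]
\end{lemma}

\begin{proof}
For bounded $g$ we have
$\|PgP\|_1\le\||g|^{1/2}P\|_2^2=\int|g(z)|K(z,z)\,d\nu$. By dominated
convergence, $T-I$ is therefore of trace class and $T'=iPfU|_\cH$ in trace
norm. With $g=e^{itf}-1$, expanding $e^{itS}=\prod_{z\in\cZ}(1+g(z))$ gives
the standard formula
\begin{align*}
\varphi(t)&=\sum_{k\ge0}\frac1{k!}\int\det\bigl(K(z_a,z_b)\bigr)_{a,b\le k}
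\prod_{a=1}^k g(z_a)\,d\nu(z_a)\\
&=\sum_{J\text{ finite}}\det\bigl(\langle ge_j,e_{j'}\rangle\bigr)_{j,j'\in J}
=\det T .
\end{align*}
Here the series converges absolutely by Hadamard's inequality, and the second
equality is the Cauchy--Binet formula. This proves invertibility and the
formula for $\varphi'$. Since $\|T\|\le1$, the eigenvalues of $T^*T$ lie in
$[0,1]$. Their product $|\varphi(t)|^2$ is thus at most their infimum, which
is $\|T^{-1}\|^{-2}$.
\end{proof}

\subsection*{Proof of the proposition}

We may assume that $f$ is bounded. Indeed, replace $f$ by
$(f\wedge n)\vee(-n)$. This increases neither $|f|$ nor $|\delta|$, so as
$n\to\infty$ the statistics converge in $L^1$ and both integrals in
\eqref{two} converge.

Let $Q=I-P$ and $A=QfP$. The commutator $[f,P]=A-A^*$ has kernel $\delta K$,
and $A^2=0$, so
\[
\|A\|_2^2=\tfrac12\|[f,P]\|_2^2=\sigma^2 .
\]
Now fix $t\in[0,1]$. The operator
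\[
R=UPU^*-P-it[f,P]
\]
has kernel $(e^{it\delta}-1-it\delta)K$. As
$|e^{itx}-1-itx|\le2t\min(|x|,x^2)$ for real $x$, we have
$\|R\|_2\le2t\ell$.

Multiply the definition of $R$ by $Q$ on the left and by $U$ on the right. On
$\cH$ this yields $QU=itAT+QRU$. Since $Pf=PfP+A^*$ and $A^*=A^*Q$, it follows
that on $\cH$
\[
PfU=PfP\,T+A^*QU=(PfP+itA^*A)\,T+A^*RU .
\]
Insert this in Lemma~\ref{jacobi}, and use $\tr PfP=m$ and
$\tr A^*A=\sigma^2$. Wherever $\varphi(t)\ne0$ we find
\[
\varphi'(t)-(im-t\sigma^2)\varphi(t)=i\varphi(t)\tr(A^*RUT^{-1}).
\]
The right side has modulus at most
$|\varphi(t)|\,\|T^{-1}\|\,\|A\|_2\|R\|_2$. Hence, by the inequality in
Lemma~\ref{jacobi},
\begin{equation}\label{ode}
\bigl|\varphi'(t)-(im-t\sigma^2)\varphi(t)\bigr|\le2t\sigma\ell .
\end{equation}
This also holds at a zero of $\varphi$. It is trivial there if
$\varphi'(t)=0$; otherwise the zero is isolated, and \eqref{ode} extends to it
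because $\varphi$ is $C^1$.

By \eqref{ode}, the derivative of $e^{-imt+\sigma^2t^2/2}\varphi(t)$ on
$[0,1]$ has modulus at most $2t\sigma\ell\,e^{\sigma^2/2}$. Integrate from $0$
to $1$ and divide by $e^{\sigma^2/2}$. \qed

\section{The kernels of the three models}\label{models}

With respect to $\nu$, the process $\cZ_\rho$ has the projection kernel
\[
K_\rho(z,w)=\check K_\rho(z,w)
\Bigl(\frac{d\mu_\rho}{d\nu}(z)\,\frac{d\mu_\rho}{d\nu}(w)\Bigr)^{1/2},
\qquad K_\rho(z,z)=\frac\rho\pi .
\]
Fix $z$, and let $(r,\theta)$ be the geodesic polar coordinates of $w$ about
$z$. We compute $|K_\rho|^2$ and $d\nu(w)$ in these coordinates, and name a
function $u(r)$ in each case.

\medskip
\noindent{\bf Planar model.} Here $r=|z-w|$, and
\[
|K_\rho|^2=\tfrac{\rho^2}{\pi^2}e^{-\rho r^2},\qquad
d\nu=r\,dr\,d\theta,\qquad u(r)=r^2 .
\]

\noindent{\bf Spherical model.} Here
$\cos^2r=\dfrac{|1+z\bar w|^2}{(1+|z|^2)(1+|w|^2)}$ with $r\le\pi/2$, and
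\[
|K_\rho|^2=\tfrac{\rho^2}{\pi^2}(\cos r)^{2\rho-2},\qquad
d\nu=\sin r\cos r\,dr\,d\theta,\qquad u(r)=-2\log\cos r .
\]

\noindent{\bf Hyperbolic model.} Here
$\cosh^2r=\dfrac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)}$, and
\[
|K_\rho|^2=\tfrac{\rho^2}{\pi^2}(\cosh r)^{-2\rho-2},\qquad
d\nu=\sinh r\cosh r\,dr\,d\theta,\qquad u(r)=2\log\cosh r .
\]

In all three cases the substitution $s=\rho u(r)$ gives
\begin{equation}\label{polar}
|K_\rho(z,w)|^2\,d\nu(w)=\frac\rho\pi\,e^{-s}\,ds\,\frac{d\theta}{2\pi},
\qquad r=u^{-1}(s/\rho),\quad 0<s<\infty .
\end{equation}
The continuous function $u^{-1}(x)$ is asymptotic to $\sqrt x$ at $0$ and is
$O(x)$ at infinity. So there is an absolute constant $c$ such that, for each
$s>0$,
\begin{equation}\label{scale}
\rho r^2\to s\quad\text{as }\rho\to\infty,\qquad\qquad
\rho r^2\le c\,(s+s^2)\quad\text{for }\rho\ge1 .
\end{equation}

\section{Asymptotic variance and the Lindeberg condition}\label{limits}

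It remains to evaluate \eqref{two} for $f\in H^1(\nu)$. By \eqref{polar}, this
is a question about difference quotients of $f$ along geodesics.

Let $M$ be the set of pairs $(z,v)$ with $v$ a unit tangent vector at
$z\in\Lambda$, equipped with the measure $d\lambda=d\nu(z)\,d\theta/2\pi$. The
geodesic flow $\gamma_r$ moves $(z,v)$ a distance $r$ along its geodesic. It
preserves $\lambda$, by Liouville's theorem \cite[Chapter 1]{Pat}; in the
plane this is just translation invariance. Regard $f$ as a function on $M$,
and for $r>0$ set
\[
D_r=\frac{f\circ\gamma_r-f}{r},\qquad D(z,v)=\langle\nabla f(z),v\rangle .
\]
In this section $\|\cdot\|$ is the norm of $L^2(\lambda)$. Averaging
$\cos^2\theta$ gives $\|D\|^2=\frac12\|f\|_{H^1}^2$.

\begin{lemma}[Difference quotients]\label{quot}
For $f\in H^1(\nu)$ we have $\|D_r\|\le\|D\|$, and $\|D_r-D\|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
For smooth $f$, the fundamental theorem of calculus gives
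\[
D_r=\frac1r\int_0^r D\circ\gamma_\tau\,d\tau .
\]
For $f\in H^1(\nu)$ the same identity holds almost everywhere. To see this,
mollify so that $f$ and $\nabla f$ are approximated locally in $L^1$; since
the flow preserves $\lambda$, both sides converge in $L^1$ on compact subsets
of $M$. Composition with $\gamma_\tau$ is an isometry of $L^2(\lambda)$. It
tends strongly to the identity as $\tau\to0$, because it does so on
continuous functions of compact support. Both claims now follow from
Minkowski's inequality.
\end{proof}

Write $\sigma_\rho(f)$ and $\ell_\rho(f)$ for the quantities \eqref{two} with
$K=K_\rho$.

\begin{lemma}[The two integrals]\label{ints}
For $f\in H^1(\nu)$, as $\rho\to\infty$,
\[
\sigma_\rho(f)^2\to\frac1{4\pi}\|f\|_{H^1}^2,\qquad \ell_\rho(f)\to0 .
\]
\end{lemma}

\begin{proof}
In polar coordinates $f(w)-f(z)=rD_r(z,v)$. So \eqref{polar} gives, with
$r=u^{-1}(s/\rho)$,
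\begin{align*}
\sigma_\rho(f)^2&=\frac1{2\pi}\int_0^\infty\rho r^2\,\|D_r\|^2\,e^{-s}\,ds,\\
\ell_\rho(f)^2&=\frac1{\pi}\int_0^\infty\rho r^2\,
\bigl\|\min(|D_r|,rD_r^2)\bigr\|^2\,e^{-s}\,ds .
\end{align*}
By \eqref{scale} and Lemma~\ref{quot}, both integrands are at most
$c\,(s+s^2)e^{-s}\|D\|^2$ for $\rho\ge1$. For fixed $s$ we have $r\to0$, so
the first integrand tends to $se^{-s}\|D\|^2$. The second tends to $0$: the
map $x\mapsto\min(|x|,rx^2)$ is $2$-Lipschitz, whence
\[
\bigl\|\min(|D_r|,rD_r^2)\bigr\|\le2\|D_r-D\|+\bigl\|\min(|D|,rD^2)\bigr\|\to0 .
\]
Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_\rho$ be the centered statistic in the theorem, and fix a real $t$.
The function $tf$ lies in $H^1(\nu)\cap L^1(\nu)$, so Proposition~\ref{bound}
and Lemma~\ref{ints} apply to it and give
\[
\bigl|\ev\,e^{itX_\rho}-e^{-t^2\sigma_\rho(f)^2/2}\bigr|
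\le\sigma_\rho(tf)\,\ell_\rho(tf)\to0 .
\]
Thus $\ev\,e^{itX_\rho}\to\exp(-t^2\|f\|_{H^1}^2/8\pi)$ for every $t$, and
L\'evy's continuity theorem gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov. Fluctuations of
eigenvalues of random normal matrices. {\it Duke Math. J.} {\bf 159} (2011),
31--81.

\bibitem{Ber12} R. J. Berman. Sharp asymptotics for Toeplitz determinants and
convergence towards the Gaussian free field on Riemann surfaces. {\it Int.
Math. Res. Not.} (2012), no.~22, 5031--5062.

\bibitem{Ber18} R. J. Berman. Determinantal point processes and fermions on
polarized complex manifolds: bulk universality. In {\it Algebraic and Analytic
Microlocal Analysis}, Springer, 2018, 341--393.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu. Another look at Sobolev
spaces. In {\it Optimal Control and Partial Differential Equations}, IOS
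Press, 2001, 439--455.

\bibitem{BD} J. Breuer and M. Duits. The Nevai condition and a local law of
large numbers for orthogonal polynomial ensembles. {\it Adv. Math.} {\bf 265}
(2014), 441--484.

\bibitem{CL} O. Costin and J. L. Lebowitz. Gaussian fluctuation in random
matrices. {\it Phys. Rev. Lett.} {\bf 75} (1995), 69--72.

\bibitem{DL} A. Deleporte and G. Lambert. Fluctuations of two-dimensional
determinantal processes associated with Berezin--Toeplitz operators.
arXiv:2506.11707 (2025).

\bibitem{GK} I. C. Gohberg and M. G. Kre\u{\i}n. {\it Introduction to the
Theory of Linear Nonselfadjoint Operators}. American Mathematical Society,
1969.

\bibitem{HR} A. Haimi and J. L. Romero. Normality of smooth statistics for
planar determinantal point processes. {\it Bernoulli} {\bf 30} (2024),
666--682.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag.
Determinantal processes and independence. {\it Probab. Surv.} {\bf 3} (2006),
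206--229.

\bibitem{Kor} Yu. A. Kordyukov. Monte Carlo methods on compact symplectic
manifolds. arXiv:2608.07021 (2026).

\bibitem{KY} M. Krishnapur and D. Yogeshwaran. Stationary random measures:
covariance asymptotics, variance bounds and central limit theorems.
arXiv:2411.08848 (2024).

\bibitem{LMO} M. Levi, J. Marzo and J. Ortega-Cerd\`a. Linear statistics of
determinantal point processes and norm representations. arXiv:2311.03204
(2023).

\bibitem{Pat} G. P. Paternain. {\it Geodesic Flows}. Birkh\"auser, 1999.

\bibitem{RV} B. Rider and B. Vir\'ag. Complex determinantal processes and
$H^1$ noise. {\it Electron. J. Probab.} {\bf 12} (2007), 1238--1257.

\bibitem{Sim} B. Simon. {\it Trace Ideals and Their Applications}, second
edition. American Mathematical Society, 2005.

\bibitem{Sos} A. Soshnikov. Gaussian limit for determinantal random point
fields. {\it Ann. Probab.} {\bf 30} (2002), 171--187.

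\bibitem{Tik} A. N. Tikhomirov. On the convergence rate in the central limit
theorem for weakly dependent random variables. {\it Theory Probab. Appl.}
{\bf 25} (1980), 790--809.

\end{thebibliography}

\end{document}
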